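\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}{LEMMA}[section]
\theoremstyle{definition}
\newtheorem{remark}{REMARK}[section]
\newcommand{\R}{\mathbf{R}}

\title{A short proof of the local average estimate\\
in the hyperbolic circle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a Fuchsian group $\Gamma$ of finite covolume, count the points of the
orbit $\Gamma z$ within distance $R$ of $z$. Selberg's bound for the error
term is $e^{\frac23R}$. Bir\'o lowered it to $e^{(\frac58+\epsilon)R}$ on
average over $z$ against a smooth weight, by means of a generalized Selberg
trace formula and the prime geodesic theorem. We give a short proof which
needs neither, and which yields the slightly better bound $Re^{\frac58R}$.
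Its only spectral inputs are those of Selberg's bound. The main point is that
the derivative of order one half of the averaged counting function is almost
increasing.
\end{abstract}

\section{Introduction}

Denote by $H=\{z=x+iy:\ y>0\}$ the hyperbolic plane, by $\rho$ its distance
function, and by $d\mu_z=y^{-2}dx\,dy$ its area element. Throughout, $\Gamma$
is a discrete subgroup of $PSL(2,\R)$ with a fundamental domain $F$ of finite
area. It may have cusps and elliptic elements. The hyperbolic circle problem
concerns the growth of
\[
N(z,w,X):=\#\{\gamma\in\Gamma:\ 2\cosh\rho(\gamma z,w)\le X\},\qquad X>2,
\]
where, as is well known,
$2\cosh\rho(z,w)=2+|z-w|^2/(\operatorname{Im}z\operatorname{Im}w)$.

Take a maximal orthonormal system $u_0,u_1,\dots$ of Laplace eigenfunctions
in $L^2(\Gamma\backslash H)$. Write their eigenvalues as $s_j(s_j-1)$ with
$s_j=\frac12+it_j$. Here $t_j$ is real, apart from finitely many $j$ for which
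$\frac12<s_j\le1$. These give the main term
\[
M(z,w,X):=\sqrt\pi\sum_{s_j\in(1/2,1]}
\frac{\Gamma(s_j-\frac12)}{\Gamma(s_j+1)}\,u_j(z)\overline{u_j(w)}\,X^{s_j}.
\]
Selberg proved that $N-M=O(X^{2/3})$ for fixed $z$ and $w$ (see
\cite[Theorem 12.1]{I}), and the expected bound is $O(X^{1/2+\epsilon})$.

Petridis and Risager \cite{PR} put $z=w$ and integrated $N-M$ against a smooth
function of compact support on $\Gamma\backslash H$. For the modular group
they obtained $O(X^{7/12+\epsilon})$, using arithmetic results. Bir\'o
\cite[Theorem 1.1]{B2} then obtained $O(X^{5/8+\epsilon})$ for every $\Gamma$.
We give a new proof of Bir\'o's theorem, with $\log X$ in place of
$X^\epsilon$.

\begin{theorem}\label{main}
If $f$ is a smooth function of compact support on $H$, then for $X>2$
\[
\int_H f(z)\bigl(N(z,z,X)-M(z,z,X)\bigr)\,d\mu_z
=O_{f,\Gamma}\bigl(X^{5/8}\log X\bigr).
\]
If instead $f$ is smooth, $\Gamma$-invariant and compactly supported modulo
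$\Gamma$, the same bound holds for the integral over $F$.
\end{theorem}

\begin{remark}
We quote two facts about automorphic forms: the pre-trace formula and the
upper bound in the local Weyl law. Both are also used in \cite{B2}. In
addition, the proof there expands $f$ spectrally and applies the generalized
trace formula of \cite{B1} to each component. This calls for separate
treatments of hyperbolic, elliptic and parabolic classes, estimates for
hypergeometric functions and for geodesic periods of Eisenstein series, the
Maass--Selberg relations, and the prime geodesic theorem. None of these is
needed below.
\end{remark}

\begin{remark}
Here is the idea. Let $f\ge0$ and $X=2\cosh R$. We write the averaged counting
function as an integral of order $\frac12$ of a function $W(r)$, the wave
kernel at time $r$ averaged over the diagonal. An elementary computation, made
for one matrix at a time, shows that $W$ is almost increasing. Therefore $W$
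can itself be treated like a counting function, and its error term is
$O(e^{r/4})$. The primitive of this error term is only $O(r^2)$. The integral
of order $\frac12$ is bounded by the geometric mean of these two bounds, times
a normalizing factor $X^{1/2}$. This gives $X^{1/2+1/8}\log X$.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. Bir\'o \cite{B2} found that
averaging over $z$ allows one to smooth the radius on the scale $X^{-1/4}$.
The wave equation was applied to lattice points by Lax and Phillips \cite{LP},
and fractional integrals of the error term were studied by Cherubini and
Risager \cite{CR}. The jumps of $W$ correspond to the closed geodesic terms in
the trace formulas of Zelditch \cite{Z} and Bir\'o \cite{B1}; we use only
their sign. We remove the smoothing by monotonicity as in the usual proof of
the prime geodesic theorem, and our last step is the argument behind
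M.~Riesz's convexity theorem for Riesz means \cite{R}.

Among related results, Bir\'o \cite{B3} bounds the local $L^2$-norm of the
error term on the diagonal by $O(X^{9/14+\epsilon})$ for the modular group.
Chatzakos and Dimakis \cite{CD} prove the bound $O(X^{1/2+\epsilon})$ for
cocompact groups and almost all pairs $(z,w)$; their result gives no
information on the diagonal.
\end{remark}

\begin{remark}
Section 2 defines $W$ and states the two quoted facts. Section 3 contains four
lemmas, of which Lemma \ref{mono} is the essential one. The theorem is deduced
from them in Section 4.
\end{remark}

\section{Further notations}

It is enough to prove the first assertion of the theorem. Indeed, given $f$ as
in the second, choose $0\le\chi\in C_c^\infty(H)$ such that
$S(z)=\sum_{\gamma\in\Gamma}\chi(\gamma z)$ is positive on the support of $f$.
By unfolding, the integral over $F$ with weight $f$ equals the integral over
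$H$ with weight $f\chi/S\in C_c^\infty(H)$. Moreover, every function in
$C_c^\infty(H)$ is a linear combination of nonnegative ones. So from now on we
fix $f\in C_c^\infty(H)$ with $f\ge0$, and put
\[
N_f(X):=\int_Hf(z)N(z,z,X)\,d\mu_z,\qquad
M_f(X):=\int_Hf(z)M(z,z,X)\,d\mu_z.
\]
All constants may depend on $f$ and $\Gamma$.

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ write
\[
U_\gamma(z):=2\cosh\rho(\gamma z,z),\qquad
\|\gamma\|^2:=U_\gamma(i)=a^2+b^2+c^2+d^2.
\]
Let $K\subset H$ be a compact neighbourhood of the support of $f$. Since
$|\rho(\gamma z,z)-\rho(\gamma i,i)|\le2\rho(z,i)$, there is a $\kappa\ge1$
such that
\begin{equation}\label{comp}
\kappa^{-1}\|\gamma\|^2\le U_\gamma(z)\le\kappa\|\gamma\|^2
\qquad(z\in K,\ \gamma\in\Gamma).
\end{equation}
Placing small disjoint discs around the points of $\Gamma i$ and comparing
areas gives
\begin{equation}\label{count}
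\#\{\gamma\in\Gamma:\ \|\gamma\|^2\le X\}\ll X.
\end{equation}

Let $v_+^{-1/2}$ mean $v^{-1/2}$ if $v>0$, and $0$ otherwise. For $Y>2$ and
$r>0$ define
\[
w_\gamma(Y):=\int_Hf(z)\bigl(Y-U_\gamma(z)\bigr)_+^{-1/2}d\mu_z,\qquad
W(r):=\frac1{2\pi}\sum_{\gamma\in\Gamma}w_\gamma(2\cosh r).
\]
For the moment these have values in $[0,\infty]$. With
$c_j:=\int_Hf|u_j|^2d\mu_z$ and $\sigma_j:=s_j-\frac12$, the main term and the
error term of $W$ will be
\[
W_0(r):=\sum_{s_j\in(1/2,1]}c_j\frac{\sinh\sigma_jr}{\sigma_j},\qquad
D(r):=W(r)-W_0(r).
\]
We collect the rest of the spectrum in a positive measure $\nu$ on $\R$,
defined by
\[
\int_\R h\,d\nu:=\sum_{t_j\in\R}c_jh(t_j)
+\frac1{4\pi}\sum_{\mathfrak a}\int_\R h(t)\int_Hf(z)
\bigl|E_{\mathfrak a}(z,\tfrac12+it)\bigr|^2d\mu_z\,dt.
\]
Here $E_{\mathfrak a}$ are the Eisenstein series of the inequivalent cusps, if
there are any. The two facts that we quote hold uniformly for $z\in K$, and we
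state them after integration against $f$.

\medskip\noindent
\emph{The pre-trace formula} (\cite[Theorem 7.4 and (1.64)]{I}, in the
variable $U=4u+2$). For an even function $g\in C_c^\infty(\R)$ put
\[
h(t)=\int_\R g(v)e^{itv}dv,\qquad
k(U)=-\frac1\pi\int_0^\infty g'(v)\,(2\cosh v-U)_+^{-1/2}dv.
\]
Then, with absolute convergence,
\begin{equation}\label{pre}
\sum_{\gamma\in\Gamma}\int_Hf(z)\,k\bigl(U_\gamma(z)\bigr)\,d\mu_z
=\sum_{s_j\in(1/2,1]}c_jh(t_j)+\int_\R h\,d\nu.
\end{equation}

\noindent
\emph{The local Weyl bound} (\cite[Proposition 7.2]{I}). For $T\ge1$,
\begin{equation}\label{weyl}
\nu([-T,T])\ll T^2.
\end{equation}

Finally, fix a smooth even function $\eta\ge0$ with support in $[-1,1]$ and
integral $1$. Put $\eta_\delta(v):=\delta^{-1}\eta(v/\delta)$ and
$\widehat\eta(t):=\int_\R\eta(v)e^{itv}dv$.

\section{Basic lemmas}

We begin with two elementary identities.

\begin{lemma}\label{square}
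For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$
put
\[
L(z):=\frac{c(x^2+y^2)+(d-a)x-b}{y},\qquad \tau:=(a+d)^2-2.
\]
Then $U_\gamma=\tau+L^2$ and $y^2(L_x^2+L_y^2)=U_\gamma-2$.
\end{lemma}

\begin{proof}
By the formula for the distance, $U_\gamma(z)-2$ is the squared modulus of
\[
\frac{cz^2+(d-a)z-b}{y}=(L-2cy)+i(2cx+d-a)=-yL_y+iyL_x.
\]
The last expression gives the second identity. The squared modulus of the
middle one is $L^2+(d-a)^2+4bc=L^2+\tau-2$, which gives the first.
\end{proof}

\begin{lemma}\label{abel}
Let $X=2\cosh R$ with $R>0$. Then
\[
N_f(X)=\int_0^RP_X(r)W(r)\,dr,\qquad\text{where}\quad
P_X(r):=\frac{4\sinh r}{\sqrt{X-2\cosh r}}.
\]
In particular, $W$ is locally integrable on $(0,\infty)$.
\end{lemma}

\begin{proof}
With $Y=2\cosh r$ the right-hand side is
$\frac1\pi\sum_\gamma\int_2^X(X-Y)^{-1/2}w_\gamma(Y)\,dY$. For $U\ge2$ the
integral
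\[
\frac1\pi\int_2^X(X-Y)^{-1/2}(Y-U)_+^{-1/2}dY
\]
equals $1$ if $U<X$, and $0$ otherwise. The set where $U_\gamma(z)=X$ has
measure zero, since by Lemma \ref{square} it lies in two level sets of $L$, and
$\nabla L\ne0$ on it. Now apply Tonelli's theorem.
\end{proof}

The next lemma says that $W$ is almost increasing. It is here that we profit
from the average over $z$. Put $r_0:=\log(8\kappa^2)$, so that $r_0>2$.

\begin{lemma}\label{mono}
The function $W$ is finite on $[r_0,\infty)$, and there is a constant $C$ such
that
\[
W(r')-W(r)\ge-Ce^{r/2}(r'-r)\qquad\text{for } r_0\le r\le r'\le r+1.
\]
\end{lemma}

\begin{proof}
Let $X=2\cosh r$ and $X'=2\cosh r'$. Then $8\kappa^2\le X\le X'\le3X$ and
$X'-X\ll X(r'-r)$. By \eqref{comp}, only the $\gamma$ with
$\|\gamma\|^2\le3\kappa X$ contribute to $W(r)$ or $W(r')$, and by
\eqref{count} there are $O(X)$ of them. So it suffices to show that, for each
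of them, $w_\gamma$ is finite on $[X,X']$ and
\begin{equation}\label{one}
w_\gamma(X')-w_\gamma(X)\ge-C_1X^{-3/2}(X'-X),
\end{equation}
with $C_1$ independent of $\gamma$, $X$ and $X'$.

If $\|\gamma\|^2\le X/(2\kappa)$, then $U_\gamma\le X/2$ on $K$, and
\eqref{one} follows by differentiating under the integral sign.

Otherwise put $\ell:=X^{-1/2}L$, with $L$ as in Lemma \ref{square}. The entries
of $\gamma$ are $O(X^{1/2})$, so the partial derivatives of $\ell$ of any fixed
order are $O(1)$ on $K$. Also, by Lemma \ref{square} and \eqref{comp},
\[
y^2(\ell_x^2+\ell_y^2)=\frac{U_\gamma-2}{X}
\ge\frac1{2\kappa^2}-\frac2X\ge\frac1{4\kappa^2}\qquad\text{on }K.
\]
The operator $(\ell_x^2+\ell_y^2)^{-1}(\ell_x\partial_x+\ell_y\partial_y)$
multiplies $e^{i\xi\ell}$ by $i\xi$. Integrating by parts with it four times we
get, uniformly in $\gamma$ and $X$,
\[
\int_Hf(z)e^{i\xi\ell(z)}d\mu_z\ll(1+|\xi|)^{-4}\qquad(\xi\in\R).
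\]
The left-hand side is the Fourier transform of the image of the measure
$f\,d\mu_z$ under $\ell$. By Fourier inversion this image has a density
$\phi\in C^2(\R)$, and $\phi''=O(1)$.

Now $U_\gamma=\tau+X\ell^2$. Hence $w_\gamma(Y)=0$ for $Y\le\tau$, while for
$Y>\tau$, with $p:=\sqrt{(Y-\tau)/X}$,
\[
w_\gamma(Y)=X^{-1/2}\int_{-p}^p\frac{\phi(v)\,dv}{\sqrt{p^2-v^2}}
=X^{-1/2}\int_0^\pi\phi(p\cos\theta)\,d\theta<\infty.
\]
Since $dp/dY=1/(2Xp)$ and $\int_0^\pi\cos\theta\,d\theta=0$, we have for
$Y>\tau$
\[
w_\gamma'(Y)=\frac{X^{-3/2}}2\int_0^\pi
\frac{\phi'(p\cos\theta)-\phi'(0)}{p}\,\cos\theta\,d\theta=O(X^{-3/2}).
\]
This proves \eqref{one} if $X>\tau$. If $X\le\tau$, then \eqref{one} holds
because $w_\gamma(X)=0\le w_\gamma(X')$.
\end{proof}

The last lemma estimates the smoothed error term $D_\delta:=D*\eta_\delta$.

\begin{lemma}\label{spec}
For $0<\delta<1$, $r\ge1$ and $1\le\alpha\le\beta$ we have
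\[
D_\delta(r)\ll r+\frac1\delta,\qquad
\int_\alpha^\beta D_\delta(r)\,dr\ll\beta^2+\log\frac1\delta.
\]
\end{lemma}

\begin{proof}
Apply \eqref{pre} to $g=\frac12\mathbf 1_{[-r,r]}*\eta_\delta$. Then
\[
h(t)=\frac{\sin rt}{t}\,\widehat\eta(\delta t),\qquad
g'(v)=-\tfrac12\eta_\delta(r-v)\quad\text{for }v\ge0.
\]
So the left-hand side of \eqref{pre} is $(W*\eta_\delta)(r)$. For every complex
$t$, convolution with $\eta_\delta$ multiplies the functions $e^{\pm irt}$ by
$\widehat\eta(\delta t)$. Hence the finite sum on the right-hand side is
$(W_0*\eta_\delta)(r)$, and
\[
D_\delta(r)=\int_\R\frac{\sin rt}{t}\,\widehat\eta(\delta t)\,d\nu(t).
\]
For real $t$ we have $\widehat\eta(\delta t)\ll\min(1,|\delta t|^{-2})$ and
\[
\Bigl|\frac{\sin rt}{t}\Bigr|\le\min\Bigl(r,\frac1{|t|}\Bigr),\qquad
\Bigl|\int_\alpha^\beta\frac{\sin rt}{t}\,dr\Bigr|
\le\min\Bigl(\beta^2,\frac2{t^2}\Bigr).
\]
By \eqref{weyl}, the range $|t|\le1$ contributes $O(r)$ and $O(\beta^2)$ to the
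two quantities in the lemma. The range $T<|t|\le2T$ contributes
$O(T\min(1,(\delta T)^{-2}))$ and $O(\min(1,(\delta T)^{-2}))$, respectively.
Summing over $T=1,2,4,\dots$ gives both bounds.
\end{proof}

\section{Proof of the theorem}

We first remove the smoothing from Lemma \ref{spec}. As $W_0'(r)\ll e^{r/2}$,
Lemma \ref{mono} holds for $D$ as well, with a larger constant. Let
$r\ge r_0+1$ and $\delta=e^{-r/4}<\frac12$. The numbers $D_\delta(r-\delta)$
and $D_\delta(r+\delta)$ are averages of $D$ over $[r-2\delta,r]$ and
$[r,r+2\delta]$, so
\[
D_\delta(r-\delta)-O(\delta e^{r/2})\le D(r)\le
D_\delta(r+\delta)+O(\delta e^{r/2}).
\]
By Lemma \ref{spec} it follows that
\begin{equation}\label{size}
D(r)\ll e^{r/4}\qquad(r\ge r_0+1).
\end{equation}
Next put $r_1:=r_0+2$, let $r_1\le\alpha\le\beta$, and take
$\delta=e^{-\beta/4}$. By \eqref{size}, translating $[\alpha,\beta]$ by at most
$\delta$ changes the integral of $D$ over it by $O(\delta e^{\beta/4})=O(1)$.
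Thus $\int_\alpha^\beta D=\int_\alpha^\beta D_\delta+O(1)$, and Lemma
\ref{spec} gives
\begin{equation}\label{prim}
\int_\alpha^\beta D(r)\,dr\ll\beta^2\qquad(r_1\le\alpha\le\beta).
\end{equation}

We may assume that $X=2\cosh R$ is large. Insert $W=W_0+D$ in Lemma
\ref{abel}. For fixed $0<\sigma\le\frac12$ and $Y=2\cosh r$ we have
$2\sinh\sigma r=Y^\sigma+O(1)$, so Euler's beta integral gives
\[
\int_0^RP_X(r)\frac{\sinh\sigma r}{\sigma}\,dr
=\frac1\sigma\int_0^X\frac{Y^\sigma\,dY}{\sqrt{X-Y}}+O(X^{1/2})
=\sqrt\pi\,\frac{\Gamma(\sigma)}{\Gamma(\sigma+\frac32)}X^{\sigma+1/2}
+O(X^{1/2}).
\]
Taking $\sigma=\sigma_j$, we see that $W_0$ contributes $M_f(X)+O(X^{1/2})$.

As $P_X(r)$ decreases in $X$, Lemma \ref{abel} gives
$0\le\int_0^{r_1}P_XW\le N_f(2\cosh r_1)=O(1)$. Clearly also
$\int_0^{r_1}P_XW_0=O(1)$. Therefore
\begin{equation}\label{err}
N_f(X)-M_f(X)=\int_{r_1}^RP_X(r)D(r)\,dr+O(X^{1/2}).
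\end{equation}

We split this integral at $R-\omega$, where $0<\omega<1$. For $R-1\le r<R$ we
have $X-2\cosh r\gg X(R-r)$, and hence $P_X(r)\ll X^{1/2}(R-r)^{-1/2}$. So by
\eqref{size}
\[
\int_{R-\omega}^RP_X(r)D(r)\,dr\ll X^{3/4}\omega^{1/2}.
\]
The function $P_X(r)$ is positive and increasing in $r$. By the second mean
value theorem and \eqref{prim}, for some $\alpha\in[r_1,R-\omega]$,
\[
\int_{r_1}^{R-\omega}P_X(r)D(r)\,dr
=P_X(R-\omega)\int_\alpha^{R-\omega}D(r)\,dr\ll X^{1/2}\omega^{-1/2}R^2.
\]
With $\omega=R^2X^{-1/4}$ both bounds equal $X^{5/8}R$. Since $R\le\log X$,
Theorem \ref{main} follows from \eqref{err}. \qed

\end{document}
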